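\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Nb}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Virial expansions for hard-core mixtures:\\ Sharp conditions on the size distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
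We determine how fast the density of large objects must decay for the multi-species virial expansion to converge. For hard spheres in $\R^d$, $d\ge2$, with radius distribution $\nu$, the expansion converges absolutely at small density if and only if $\int\exp(ar^{(d-1)/2})\,\nu(\dd r)<\infty$ for some $a>0$. Earlier criteria required the exponent $r^d$. An analogous characterization holds for every centrally symmetric convex body. For connected subset polymers, exponential decay in the perimeter is sufficient, and for cubes and rods it is also necessary. This decides a conjecture of Jansen and Kolesnikov: exponential decay in the volume can be dropped for thick objects, but not for general systems. As an application, we prove a first-order phase transition in a droplet model of hard spheres.
\end{abstract}

\tableofcontents

\section{Introduction}

The virial expansion expresses the pressure and the chemical potentials of a classical gas as power series in the density. Mayer identified its coefficients as sums over two-connected graphs~\cite{Mayer}, and Lebowitz and Penrose proved convergence for a single species~\cite{LP}. Many systems of interest have infinitely many species of unbounded size. Examples are polydisperse colloids, droplet models of condensation~\cite{Fisher}, and the subset polymers of Gruber and Kunz~\cite{GK}. Convergence for countably many species was established by Jansen, Tate, Tsagkarogiannis and Ueltschi~\cite{JTTU}, and for general spaces of species by Jansen, Kuna and Tsagkarogiannis~\cite{JKT}; see also~\cite{JGro}. These criteria are of Koteck\'y--Preiss type~\cite{KP}. They force the density of a hard object to be exponentially small in its volume.

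For the activity expansion this restriction is intrinsic, as Jansen and Kolesnikov showed for translation invariant subset polymers~\cite[Theorem 2.9]{JK}. For the virial expansion it is absent in two solvable models, the one-dimensional Tonks gas~\cite{JTonks} and a hierarchical mixture of cubes~\cite{JHier}. This led to the conjecture, stated at the end of~\cite[Section 2.4]{JK}, that exponential decay is not needed in general systems either. The question matters for the theory of condensation. At coexistence, droplet densities decay only with the surface, so the known criteria fail at the point of interest~\cite[Section 1]{JHier}.

Outside the solvable models, the closest results concern two species. Jansen and Tsagkarogiannis~\cite{JT} integrated out the small spheres in a binary mixture and expanded in a renormalized activity of the large ones. Nguyen, Scola and Tsagkarogiannis~\cite{NST} did the same in the canonical ensemble, under a condition that involves the surface of the large spheres. The extension to infinitely many scales is raised as an open problem in~\cite{JHier}.

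We prove a convergence criterion for general hard-core mixtures, with any number of scales, together with a necessary condition. For objects of linear size $r$ with distribution $\nu$, in dimension $d\ge2$, the outcome is as follows.
\begin{center}
\begin{tabular}{lll}
objects & condition (for some $a>0$) & \\ \hline
parallel simplices in $\R^d$ & $\int r^{4d+2}\,\dd\nu<\infty$ & sufficient\\
balls in $\R^d$ & $\int \exp(ar^{(d-1)/2})\,\dd\nu<\infty$ & necessary and sufficient\\
cubes in $\R^d$ or $\Z^d$ & $\int \exp(ar^{d-1})\,\dd\nu<\infty$ & necessary and sufficient\\
rods in $\Z^d$ & $\int \exp(ar)\,\dd\nu<\infty$ & necessary and sufficient
\end{tabular}
\end{center}
The first three lines confirm the conjecture for the standard geometric models. The last line refutes it for general subset polymers, since the volume of a rod is $r$.

The exponents come from the depletion attraction~\cite{AO}. The work needed to insert a large object into the gas is proportional to its volume, but the passage from activities to densities removes this term exactly. What remains is the free volume that small objects gain when two large ones come close. It is proportional to the size of the contact region, which is $r^{(d-1)/2}$ for two balls. The densities have to compensate the corresponding Boltzmann factor, and this gives the necessary condition.

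For sufficiency there is an obstacle. A ball surrounded by many smaller balls gains an energy of the order of its whole surface. A recursion that treats all boundary conditions alike therefore cannot reach the exponent $(d-1)/2$. We use a recursion for ratios of partition functions that removes objects in decreasing order of size, and we remove more objects than the hard core requires. In this way, with at most one exception, no small obstacle is ever placed next to a much larger object that is still present. The main point is that the recursion closes on the boundary conditions with this property. The underlying telescoping identity is a version of the one used by Weitz~\cite{Weitz} and by Michelen and Perkins~\cite{MP}. The induction over partial sums follows~\cite{Ueltschi,JK}, and recursions written directly in the density go back to Groeneveld, see~\cite{JGro}.

Section~\ref{sec:results} states the general criterion (Theorem~\ref{thm:main}), the results for convex bodies (Theorems~\ref{thm:convex} and~\ref{thm:simplex}), the phase transition (Theorem~\ref{thm:droplet}), and the results for subset polymers (Theorems~\ref{thm:perimeter} and~\ref{thm:lattice}). The criterion is proved in Section~\ref{sec:proof} and the necessary condition in Section~\ref{sec:necessary}. Section~\ref{sec:appl} treats the concrete models.

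\section{Main results}\label{sec:results}

\subsection{General hard-core systems}

An \emph{object} is an element of a measurable family $\X$ of non-empty compact subsets of $\R^d$. Finite subsets of $\Z^d$ are allowed. Mayer's function is $f(X,Y)=-\1_{\{X\cap Y\ne\varnothing\}}$. We write $\Gamma(D)$ for the set of objects that meet a set $D$, and
\[
D_n(X_1,\dots,X_n):=\sum_{G}\ \prod_{\{i,j\}\in E(G)}f(X_i,X_j),
\]
where $G$ runs over the two-connected graphs on $[n]=\{1,\dots,n\}$. A single edge counts as two-connected. A \emph{density} is a $\sigma$-finite measure $\rho$ on $\X$. The \emph{virial expansion} is the series
\begin{equation}\label{eq:W}
W(X):=\sum_{n=1}^\infty\frac1{n!}\int_{\X^n}D_{n+1}(X,\gamma)\,\rho^n(\dd\gamma),\qquad \gamma=(Y_1,\dots,Y_n).
\end{equation}
Formally, $z=\e^{-W}\rho$ is the activity that produces the density $\rho$, and $\e^{W(X)}$ is the probability that no object meets $X$.

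The \emph{size} of a compact set is $s(X):=1+\diam X$, and the \emph{length} of a list $\gamma$ is $\ell(\gamma):=\sum_i s(Y_i)$. A list \emph{meets} a set if one of its entries does. It is \emph{connected} if its intersection graph is connected. Fix an integer $k>d$. We measure the contact between two compact sets by
\[
\kappa(X,D):=\int_{\R^d}\bigl(1+\dist(x,X)+\dist(x,D)\bigr)^{-k}\,\dd x,\qquad \kappa(X,\varnothing):=0 .
\]
A measurable function $\omega:\X\to[0,\infty)$ is a \emph{contact bound} if
\[
\kappa(X,X_0\cup X_1\cup\dots\cup X_m)\le\omega(X)
\]
whenever $m\ge0$, the objects $X,X_0,\dots,X_m$ are pairwise disjoint, and $s(X_i)\ge s(X)/4$ for $1\le i\le m$. Thus $X_0$ is the only obstacle that may be much smaller than $X$.

Throughout, $c$ and $C$ are positive constants that may change from line to line. For every $q>d$,
\begin{equation}\label{eq:trivial}
\int_{\R^d}(1+\dist(x,X))^{-q}\,\dd x\le C s(X)^d,
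\end{equation}
and the same holds for sums over a translate of $\Z^d$. Hence $Cs(X)^d$ is always a contact bound. We call it the \emph{trivial} one.

\begin{thm}\label{thm:main}
There is $c_0=c_0(d,k)>0$ with the following property. Let $\omega$ be a contact bound, let $a\in(0,1]$, and suppose that
\begin{equation}\label{eq:H}
\sup_{x\in\R^d}\int_\X\1_{\{\dist(x,Y)\le1\}}\,s(Y)^{d+2k}\,\e^{a\omega(Y)}\,\rho(\dd Y)\le c_0a .
\end{equation}
Then the virial expansion converges absolutely. More precisely, for all $X\in\X$ and all compact $X',X''\subset\R^d$,
\begin{align}
\sum_{n=1}^\infty\frac1{n!}\int|D_{n+1}(X,\gamma)|\,(1+\ell(\gamma))^k\,\rho^n(\dd\gamma)&\le s(X)^d,\label{eq:bound1}\\
\sum_{n=1}^\infty\frac1{n!}\int|D_{n+1}(X,\gamma)|\,\1_{\{\gamma\text{ meets both }X'\text{ and }X''\}}\,\rho^n(\dd\gamma)&\le\kappa(X',X'').\label{eq:bound2}
\end{align}
\end{thm}

\begin{rem}
No translation invariance is assumed, and complex densities are covered by passing to $|\rho|$. For balls or cubes, the trivial contact bound gives back a condition of the same form as those in~\cite{JTTU,JKT}. We have not optimized $c_0$ or the power of $s(Y)$.
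\end{rem}

\subsection{Homogeneous mixtures}

Consider shapes $S_{r,g}\ni0$, indexed by a size parameter $r$ and an orientation $g$. Let $\nu$ and $\pi$ be probability distributions for $r$ and $g$. Let $\dd x$ denote Lebesgue measure on $\R^d$ or counting measure on $\Z^d$, and let $\lambda_r$ be the image of $\pi(\dd g)\,\dd x$ under $(g,x)\mapsto x+S_{r,g}$. The homogeneous mixture with total density $t$ is $\rho=t\int\lambda_r\,\nu(\dd r)$. Its virial coefficients are the symmetric functions
\[
B_n(r_1,\dots,r_n):=-\frac{n-1}{n!}\int\pi(\dd g)\int D_n(S_{r_1,g},Y_2,\dots,Y_n)\prod_{i=2}^n\lambda_{r_i}(\dd Y_i),
\]
and the virial series of the pressure is
\begin{equation}\label{eq:p}
p=t+\sum_{n\ge2}t^n\int B_n\,\dd\nu^n .
\end{equation}
We distinguish three notions of convergence at low density.
\begin{enumerate}
\item[(V1)] For some $t>0$, $\ \int\nu(\dd r)\pi(\dd g)\sum_{n\ge1}\frac1{n!}\int|D_{n+1}(S_{r,g},\gamma)|\,\rho^n(\dd\gamma)<\infty$.
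\item[(V2)] For some $t>0$, $\ \sum_{n\ge2}t^n\int|B_n|\,\dd\nu^n<\infty$.
\item[(V3)] Every $B_n$ is $\nu^n$-integrable, and for every measurable function $\varphi(r)$ with values in $[\frac12,1]$ the series $\sum_nt^n\int B_n\,\dd(\varphi\nu)^n$ has a positive radius of convergence in $t$.
\end{enumerate}
Clearly (V1)$\Rightarrow$(V2)$\Rightarrow$(V3). Condition (V2) is the usual absolute convergence of the multi-species series. Condition (V3) allows arbitrary cancellations between positions and species at each order. We prove sufficiency for (V1) and necessity for (V3).

\subsection{Convex bodies in the continuum}

A \emph{cap of depth $\tau$} of a convex body $X$ is a set $\{y\in X: y\cdot u\ge\max_{x\in X}x\cdot u-\tau\}$ with $|u|=1$. Let $v(X)$ be the largest volume of a cap of depth one.

Fix a convex body $K$ with $0$ in its interior and a closed subgroup $\mathcal G\subset O(d)$, with Haar probability measure $\pi$. Put $S_{r,g}=rgK$ for $r>0$ and $v(r):=v(rK)$. For a cube $\Lambda$, let $Z_\Lambda(z)$ be the grand-canonical partition function of pairwise disjoint objects contained in the interior of $\Lambda$.

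\begin{thm}\label{thm:convex}
Let $d\ge2$ and assume that $-K$ is a translate of $g_0K$ for some $g_0\in\mathcal G$. Then each of (V1), (V2) and (V3) is equivalent to
\begin{equation}\label{eq:moment}
\int\e^{av(r)}\,\nu(\dd r)<\infty\quad\text{for some }a>0 .
\end{equation}
If \eqref{eq:moment} holds and $t$ is small, then the series \eqref{eq:p} is the thermodynamic pressure at activity $z=\e^{-W}\rho$, that is, $|\Lambda|^{-1}\log Z_\Lambda(z)\to p$ along growing cubes.
\end{thm}

The assumption holds for parallel copies of a centrally symmetric body, and for an arbitrary body if $\mathcal G=O(d)$. For $r\geq1$, the function $v(r)$ is of order $r^{(d-1)/2}$ for a ball and of order $r^{d-1}$ for a polytope.

\begin{ex}[Hard spheres in $\R^3$]
Here \eqref{eq:moment} says that the radius has an exponential tail. The virial expansion therefore converges for the gamma (Schulz) distribution, to which the earlier criteria do not apply. For the log-normal distribution all virial coefficients are integrable, but the multi-species series is not absolutely convergent at any positive density.
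\end{ex}

Without the symmetry assumption, large contacts may be geometrically impossible.

\begin{thm}\label{thm:simplex}
Let $K$ be a simplex and $\mathcal G=\{\mathrm{id}\}$. If $\int r^{4d+2}\,\nu(\dd r)<\infty$, then (V1) holds.
\end{thm}

Next we consider the droplet model proposed in~\cite[Section 1]{JHier}. The objects are the balls of integer volume $j\ge1$ in $\R^d$, with activities $z_j(\mu)=\exp(\mu j-\beta E_j)$. A bulk term in the energy can be absorbed into $\mu$, so we assume $E_j=o(j)$. Let $P(\mu):=\lim|\Lambda|^{-1}\log Z_\Lambda(z(\mu))$, where the limit along cubes exists by supermultiplicativity. The function $P$ is convex, and its slope is the packing fraction.

\begin{thm}\label{thm:droplet}
Let $d\ge2$, $E_j\ge j^{(d-1)/d}$ and $E_j=o(j)$. For all sufficiently large $\beta$ there is $\mu_c\in\R$ such that
\[
P(\mu)=\mu\quad\text{for }\mu\ge\mu_c,\qquad P'(\mu_c-)\le\sum_{j\ge1}j\,\e^{-\beta E_j/2}<1 .
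\]
Thus there is a first-order phase transition at $\mu_c$. The pressure $P(\mu_c)$ is the sum of an absolutely convergent virial series with densities $\rho_j=\e^{-o(j)}$.
\end{thm}

\subsection{Subset polymers}

Now let $\X$ be the family of finite non-empty subsets of $\Z^d$. Write $\partial X$ for the set of sites of $X$ with a nearest neighbour outside $X$. The first result is a condition of Gruber--Kunz type in which the perimeter replaces the volume.

\begin{thm}\label{thm:perimeter}
Let $d\ge2$. For every $a>0$ there is $\eps=\eps(a,d)>0$ such that the following holds. If $\rho$ is supported on connected polymers and
\[
\sup_{x\in\Z^d}\ \sum_{Y\ni x}\rho(Y)\,\e^{a|\partial Y|}\le\eps,
\]
then $W(X)$ converges absolutely for all $X\in\X$, and \eqref{eq:bound1} holds with $k=d+1$.
\end{thm}

The perimeter cannot be replaced by a quantity of smaller order.

\begin{thm}\label{thm:lattice}
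Let $d\ge2$ and let $\nu$ be a distribution on $\{2,3,\dots\}$.
\begin{enumerate}
\item[(a)] For the cubes $S_r=\{0,\dots,r-1\}^d$, each of (V1)--(V3) holds if and only if $\sum_r\nu(r)\,\e^{ar^{d-1}}<\infty$ for some $a>0$.
\item[(b)] For the rods $S_{r,g}=\{0,e_g,\dots,(r-1)e_g\}$, with $g$ uniform on $[d]$, each of (V1)--(V3) holds if and only if $\sum_r\nu(r)\,\e^{ar}<\infty$ for some $a>0$.
\end{enumerate}
\end{thm}

Part (b) is the counterexample to the general form of the conjecture in~\cite{JK}.

\section{Combinatorial lemmas. Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Formal power series. Mayer's identities}

A \emph{series} $F$ is a family of measurable symmetric coefficients $F[\gamma]$, $\gamma\in\X^n$, $n\ge0$. The product of two series is $(FG)[\gamma]=\sum_{I\subset[n]}F[\gamma_I]\,G[\gamma_{[n]\setminus I}]$. Given a measurable family of series $G_Y$, we write $\int\rho(\dd Y)\,G_Y$ for the series with coefficients $\sum_iG_{Y_i}[\gamma_{[n]\setminus\{i\}}]$. For $j\in\{0,k\}$ set
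\[
\|F\|_{j,N}:=\sum_{n=0}^N\frac1{n!}\int|F[\gamma]|\,(1+\ell(\gamma))^j\,\rho^n(\dd\gamma),\qquad\|F\|_j:=\sup_N\|F\|_{j,N}.
\]
If $\|F\|_0<\infty$, then $F$ has the \emph{value} $\sum_n\frac1{n!}\int F[\gamma]\,\rho^n(\dd\gamma)$. Taking values respects products and exponentials.

Identities between series can be checked one list at a time. Fix $\gamma=(Y_1,\dots,Y_n)$ and work in the ring $\R[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$, with monomials $z^I=\prod_{i\in I}z_i$. For a measurable set $\A\subset\X$ of allowed objects, let $Z(\A)$ be the sum of $z^I$ over those $I$ for which the $Y_i$, $i\in I$, belong to $\A$ and are pairwise disjoint. Define
\[
E(\A,X):=\log Z(\A\setminus\Gamma(X))-\log Z(\A),\qquad \rho_i:=z_i\,\e^{E(\X,Y_i)} .
\]
Then $\rho_i^2=0$, and $\rho^I$ equals $z^I$ plus terms of higher degree. So the $\rho^I$ form a basis of the ring. Deleting $Y_i$ from the list amounts to setting $z_i=0$, or equivalently $\rho_i=0$. Hence the coefficient of $\rho^I$ in $Z(\A)$ depends only on $\gamma_I$, and we denote it by $Z(\A)[\gamma_I]$. In this way $Z(\A)$ and $E(\A,X)$ become series in the density, and the product of the ring becomes the product of series.

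We shall use the two derivations $\theta_jz^I:=\1_{\{j\in I\}}z^I$ and $\vartheta_j\rho^I:=\1_{\{j\in I\}}\rho^I$. The next lemma is classical~\cite{Mayer,Stell,JKT}. We recall its proof in the present notation.

\begin{lemma}\label{lem:mayer}
Let $\gamma$ be a list with $n\ge1$ entries.
\begin{enumerate}
\item[(a)] $(\log Z(\A))[\gamma]=0$ unless $\gamma$ is connected.
\item[(b)] $E(\X,X)[\gamma]=D_{n+1}(X,\gamma)$, that is, $E(\X,X)=W(X)$.
\item[(c)] $(\log Z(\X))[\gamma]$ equals $1$ for $n=1$ and $-(n-1)D_n(\gamma)$ for $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\gamma$ splits into two groups with no intersections between them. Then all partition functions factorize, and the substitution $z\mapsto\rho$ acts on each group separately. So $\log Z(\A)$ is a sum of two terms, neither of which involves all the $\rho_i$.

(b) Expand the products of factors $1+f$ into graphs and split off the component of an extra vertex $0$ that carries $X$. This shows that $\e^{E(\X,X)}$ is the generating function, in the variables $z_i$, of connected graphs containing $0$. Such a graph is a collection of two-connected blocks containing $0$, with a connected graph attached to every other vertex $i$ of these blocks. The vertex $i$ and its attachment contribute $z_i\e^{E(\X,Y_i)}=\rho_i$. The relations $z_i^2=0$ enforce disjoint labels. Therefore $\e^{E(\X,X)}=\exp\bigl(\sum_{I\ne\varnothing}D_{|I|+1}(X,\gamma_I)\rho^I\bigr)$.

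(c) We have $\theta_i\log Z(\X)=\rho_i$ and $z_i=\rho_i\e^{-W(Y_i)}$. The chain rule gives $\vartheta_j\log Z(\X)=\sum_i\rho_i\bigl(\delta_{ij}-\vartheta_jW(Y_i)\bigr)$. Compare the coefficients of $\rho^{[n]}$.
\end{proof}

The central quantity is
\[
L(\A,X):=E(\A,X)-W(X).
\]
Its exponential is the factor by which the density of $X$ changes when only the objects in $\A$ are allowed.

\subsection{Recurrence relation. Admissible pairs}

To break ties, we give every object a mark in $[0,1]$ and replace $\rho$ by its product with Lebesgue measure. This affects neither the hypothesis nor the conclusion of Theorem~\ref{thm:main}. Let $\prec$ be the lexicographic order by size and mark. Almost every list has no ties, and the identities below refer to such lists.

Write $V\lhd Y$ if
\[
s(V)+\dist(V,Y)\le s(Y)/2,
\]
so that $V$ is both small and close on the scale of $Y$. Call a set $\U\subset\X$ \emph{increasing} if $V\in\U$ and $V\lhd Y$ imply $Y\in\U$. Define
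\[
\Nb(X):=\{Y\in\X:\dist(X,Y)\le s(Y)\},\qquad\Nb(X,Y):=\{Y'\in\Nb(X):Y'\succeq Y\}.
\]
The set $\Nb(X)$ contains $\Gamma(X)$. It is increasing, because $V\in\Nb(X)$ and $V\lhd Y$ give $\dist(X,Y)\le2s(V)+\dist(V,Y)\le s(Y)$. Since $V\lhd Y'$ implies $V\prec Y'$, the sets $\Nb(X,Y)$ are increasing too.

\begin{lemma}\label{lem:rec}
Let $\A\subset\X$ be measurable, $X\in\X$ and $\A':=\A\setminus\Gamma(X)$. Then
\begin{equation}\label{eq:rec}
E(\A,X)=\int_{\A'\cap\Nb(X)}\rho(\dd Y)\,\e^{L(\A'\setminus\Nb(X,Y),\,Y)}-\int_{\A\cap\Nb(X)}\rho(\dd Y)\,\e^{L(\A\setminus\Nb(X,Y),\,Y)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a list, and remove its entries in $\A\cap\Nb(X)$ one at a time, in decreasing order. Just after the removal of $Y_i$, the partition function is $Z(\A_i)$ with $\A_i=\A\setminus\Nb(X,Y_i)$. Just before, it is $Z(\A_i)+z_iZ(\A_i\setminus\Gamma(Y_i))$. Since $z_i^2=0$, the logarithm of the ratio equals $z_i\e^{E(\A_i,Y_i)}=\rho_i\e^{L(\A_i,Y_i)}$. Hence the second integral in \eqref{eq:rec} equals $\log Z(\A)-\log Z(\A\setminus\Nb(X))$. The same holds for the first integral with $\A'$ in place of $\A$. Finally, $\A'\setminus\Nb(X)=\A\setminus\Nb(X)$.
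\end{proof}

\begin{definition}
A pair $(\A,X)$ is \emph{admissible} if $\A=\X\setminus\bigl(\U\cup\bigcup_{X'\in\mathcal D}\Gamma(X')\bigr)$ for a measurable increasing set $\U$ and a finite family $\mathcal D$ of objects such that
\begin{enumerate}
\item[(A1)] $X$ and the members of $\mathcal D$ are pairwise disjoint;
\item[(A2)] $X\in\U$, but no $V\lhd X$ belongs to $\U$;
\item[(A3)] all members of $\mathcal D$, with at most one exception, belong to $\U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:closed}
If $(\A,X)$ is admissible, or if $\A=\X$, then all pairs on the right-hand side of \eqref{eq:rec} are admissible.
\end{lemma}

\begin{proof}
If $\A=\X$, put $\U=\varnothing$ and $\mathcal D=\varnothing$. For the pair associated with $Y$, take the increasing set $\U':=\U\cup\Nb(X,Y)$. Take $\mathcal D':=\mathcal D\cup\{X\}$ in the first integral and $\mathcal D':=\mathcal D$ in the second.

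Property (A1) holds because $Y\in\A'$ in the first integral and $Y\in\A$ in the second. For (A2), note that $Y\in\Nb(X,Y)$, and let $V\lhd Y$. Then $V\notin\U$, because $\U$ is increasing and $Y\notin\U$. Also $V\notin\Nb(X,Y)$, because $V\prec Y$. For (A3), if $(\A,X)$ is admissible, then the new member $X$ lies in $\U\subset\U'$. If $\A=\X$, then $X$ is the one permitted exception.
\end{proof}

\begin{lemma}\label{lem:support}
Let $(\A,X)$ be admissible. There is a compact set $D$ with $\kappa(X,D)\le\omega(X)$ such that $L(\A,X)[\gamma]=0$ unless $\ell(\gamma)>s(X)/4$, or $\gamma$ is connected and meets both $X$ and $D$.
\end{lemma}

\begin{proof}
Let $D$ be the union of the exceptional member of $\mathcal D$, if there is one, and of the members of size at least $s(X)/4$. By (A1), $\kappa(X,D)\le\omega(X)$.

Suppose that $L(\A,X)[\gamma]\ne0$ and $\ell(\gamma)\le s(X)/4$. By Lemma~\ref{lem:mayer}(a), $\gamma$ is connected. It meets $X$, since otherwise $E(\A,X)$ and $E(\X,X)$ both vanish in the ring of $\gamma$. It has an entry $V\notin\A$, since otherwise they coincide. By connectedness,
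\[
s(V)+\dist(V,X)\le\ell(\gamma)\le s(X)/4,
\]
so $V\lhd X$. By (A2), $V\notin\U$. Therefore $V$ meets some $X'\in\mathcal D$, and $\dist(X',X)\le s(X)/4$. If $X'$ is not exceptional, then $X'\in\U$, so $X'\lhd X$ is false by (A2). This forces $s(X')>s(X)/4$. In both cases $X'\subset D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\eps$ denote the left-hand side of \eqref{eq:H}.

\begin{lemma}\label{lem:root}
There is $C_0=C_0(d,k)\ge1$ with the following property. Let $F=\int\rho(\dd Y)\,G_Y$, where $G_Y=0$ for $Y\notin\Nb(X)$ and $\|G_Y\|_{k,N}\le2s(Y)^d\e^{a\omega(Y)}$ for all $Y$. Then
\[
\|F\|_{k,N+1}\le C_0\,\eps\,s(X)^d .
\]
Moreover, for compact $X',X''$, the connected lists that meet both $X'$ and $X''$ contribute at most $C_0\,\eps\,\kappa(X',X'')$ to $\|F\|_{0,N+1}$.
\end{lemma}

\begin{proof}
Let $u$ be a non-negative symmetric weight on lists and $\phi$ a non-negative function on $\R^d$. Suppose that
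\begin{equation}\label{eq:weight}
u(Y,\gamma')\le s(Y)^{2k}(1+\ell(\gamma'))^k\,\phi(x)\qquad\text{whenever }Y\in\Nb(X),\ \dist(x,Y)\le1 .
\end{equation}
The set of these $x$ contains a unit ball. Averaging \eqref{eq:weight} over that set gives
\begin{align*}
\sum_{n\le N+1}\frac1{n!}\int|F[\gamma]|\,u(\gamma)\,\rho^n(\dd\gamma)
&\le\int\rho(\dd Y)\sum_{m\le N}\frac1{m!}\int|G_Y[\gamma']|\,u(Y,\gamma')\,\rho^m(\dd\gamma')\\
&\le C\int\dd x\,\phi(x)\int\1_{\{\dist(x,Y)\le1\}}s(Y)^{2k}\|G_Y\|_{k,N}\,\rho(\dd Y)\\
&\le C\eps\int\phi(x)\,\dd x .
\end{align*}
We check \eqref{eq:weight} for two weights. For $\gamma=(Y,\gamma')$ we have $1+\ell(\gamma)\le2s(Y)(1+\ell(\gamma'))$.

First let $u=(1+\ell)^k$. For $Y$ and $x$ as in \eqref{eq:weight}, $1+\dist(x,X)\le3s(Y)$. So we may take $\phi(x)=6^k(1+\dist(x,X))^{-k}$ and use \eqref{eq:trivial}.

Next let $u$ be the indicator that $\gamma$ is connected and meets $X'$ and $X''$. For such lists, $\dist(x,X')$ and $\dist(x,X'')$ are at most $\ell(\gamma)$. So we may take $\phi(x)=4^k(1+\dist(x,X')+\dist(x,X''))^{-k}$.
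\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $c_0:=2^{-3k-3}/C_0$, so that $C_0\eps\le2^{-3k-3}a$. We show by induction over $N$ that
\begin{equation}\label{eq:ind}
\|\e^{L(\A,X)}\|_{k,N}\le2s(X)^d\,\e^{a\omega(X)}\qquad\text{for all admissible }(\A,X).
\end{equation}
For $N=0$ the left-hand side is $1$, because $L$ has no constant term.

Assume \eqref{eq:ind} for $N$. Let $(\A,X)$ be admissible and $L=L(\A,X)=E(\A,X)-E(\X,X)$. By Lemmas~\ref{lem:rec} and~\ref{lem:closed}, $L$ is a signed sum of four series that satisfy the hypothesis of Lemma~\ref{lem:root}. Thus
\[
\|L\|_{k,N+1}\le4C_0\eps\,s(X)^d\le\tfrac12s(X)^d .
\]
For the unweighted norm we use Lemma~\ref{lem:support}. Lists with $\ell(\gamma)>s(X)/4$ contribute at most $(4/s(X))^k\|L\|_{k,N+1}\le4^{k+1}C_0\eps$, since $k>d$. The remaining lists contribute at most $4C_0\eps\,\kappa(X,D)\le4C_0\eps\,\omega(X)$. Hence
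\[
2^k\|L\|_{0,N+1}\le\tfrac a2\,(1+\omega(X)).
\]
The point is that only this smaller norm gets exponentiated. Indeed, by convexity,
\[
\Bigl(1+\sum_{i=1}^m\ell_i\Bigr)^k\le m^{k-1}\sum_{i=1}^m(1+\ell_i)^k,
\]
and therefore $\|L^m\|_{k,N+1}\le m^k\|L\|_{k,N+1}\|L\|_{0,N+1}^{m-1}$. With $m\le2^{m-1}$ we obtain
\[
\|\e^L\|_{k,N+1}\le1+\|L\|_{k,N+1}\exp\bigl(2^k\|L\|_{0,N+1}\bigr)\le1+\tfrac12\e^{1/2}s(X)^d\e^{a\omega(X)}\le2s(X)^d\e^{a\omega(X)} .
\]
This completes the induction.

Finally, apply Lemmas~\ref{lem:rec}, \ref{lem:closed} and~\ref{lem:root} to $W(X)=E(\X,X)$ and let $N\to\infty$. Since $2C_0\eps\le1$, and since only connected lists contribute to $W(X)$, we get \eqref{eq:bound1} and \eqref{eq:bound2}.
\end{proof}

\section{Ornstein--Zernike equation. A necessary condition}\label{sec:necessary}

In this section $k=2d+1$, and $\X$ contains all non-empty compact sets. Define the series
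\[
U(X,X'):=W(X\cup X')-W(X)-W(X'),\qquad \mathsf h(X,X'):=\1_{\{X\cap X'=\varnothing\}}\e^{U(X,X')}-1,
\]
and let $\mathsf c(X,X')$ be the series with coefficients $D_{n+2}(X,X',\gamma)$, $n\ge0$. The series $\mathsf h$ and $\mathsf c$ are the total and the direct correlation function, and they satisfy the classical Ornstein--Zernike equation~\cite{Stell}.

\begin{lemma}\label{lem:OZ}
$\mathsf h(X,X')=\mathsf c(X,X')+\int\rho(\dd Y)\,\mathsf c(X,Y)\,\mathsf h(Y,X')$.
\end{lemma}

\begin{proof}
For any list, $\theta_jZ(\A)=\1_{\{Y_j\in\A\}}z_jZ(\A\setminus\Gamma(Y_j))$. It follows that $\theta_jW(X)=\rho_j\mathsf h(X,Y_j)$, and hence $\theta_j\rho_i=\rho_i\bigl(\delta_{ij}+\rho_j\mathsf h(Y_i,Y_j)\bigr)$. Moreover $\vartheta_iW(X)=\rho_i\mathsf c(X,Y_i)$. The chain rule gives
\[
\rho_j\mathsf h(X,Y_j)=\rho_j\mathsf c(X,Y_j)+\rho_j\sum_{i\ne j}\rho_i\,\mathsf c(X,Y_i)\,\mathsf h(Y_i,Y_j).
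\]
Take $Y_j=X'$ and compare the coefficients of $\rho^{[n]}$.
\end{proof}

For a homogeneous mixture, let $J_n(\psi_1,\dots,\psi_n):=\int B_n(r_1,\dots,r_n)\prod_i\psi_i(r_i)\,\dd\nu^n$.

\begin{lemma}\label{lem:baire}
If (V3) holds, there is $M_0$ such that $|J_n(\psi_1,\dots,\psi_n)|\le M_0^n$ for all $n\ge2$ and all measurable $\psi_i$ with $|\psi_i|\le1$.
\end{lemma}

\begin{proof}
The polynomials $Q_n(\varphi):=J_n(\varphi,\dots,\varphi)$ are continuous on $L^\infty(\nu)$. The closed sets $\{\varphi:|Q_n(\varphi)|\le m^n\text{ for all }n\ge2\}$, $m\in\mathbb N$, cover a ball. By Baire's theorem, one of them contains a closed ball, say with centre $\varphi_0$ and radius $\delta$. The polarization identity
\[
n!\,(\delta/n)^nJ_n(\psi_1,\dots,\psi_n)=\sum_{I\subset[n]}(-1)^{n-|I|}\,Q_n\Bigl(\varphi_0+\frac\delta n\sum_{i\in I}\psi_i\Bigr)
\]
gives the claim with $M_0=2\e m/\delta$.
\end{proof}

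Fix a set $I_0$ of size parameters with $\nu(I_0)>0$ on which the shapes have bounded size. These species play the role of a solvent. Put
\[
\sigma:=\int_{I_0}\lambda_r\,\nu(\dd r),\qquad \mathsf m(X,X'):=\sigma\bigl(\Gamma(X)\cap\Gamma(X')\bigr).
\]

\begin{prop}\label{prop:nec}
Assume (V3) and let $M\ge1$. There are $c,C>0$ such that the following holds for all $R,w,\eta>0$ and all measurable sets $I$ of size parameters whose shapes have size at most $R$. Suppose that for all $r,r'\in I$, the set of pairs $(g,X')$ with
\begin{equation}\label{eq:good}
S_{r,g}\cap X'=\varnothing,\qquad\mathsf m(S_{r,g},X')\ge w,\qquad\kappa(S_{r,g},X')\le Mw
\end{equation}
has $\pi\otimes\lambda_{r'}$-measure at least $\eta$. Then
\[
\nu(I)^2\bigl(\eta(\e^{cw}-1)-CR^{2d}\bigr)\le C .
\]
\end{prop}

\begin{proof}
Choose $t_0>0$ such that $t_0\sigma$ satisfies \eqref{eq:H} with $a=1$ and the trivial contact bound. We take norms with respect to $t_0\sigma$, and values with respect to $t\sigma$, where
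\[
t:=\min\{t_0,\ t_0^2/(6M),\ 1/(2M_0)\}.
\]

The coefficient $U(X,X')[\gamma]$ vanishes unless $\gamma$ meets both $X$ and $X'$. So \eqref{eq:bound2} gives $\|U(X,X')\|_0\le3\kappa(X,X')$. The first coefficient $U(X,X')[Y]$ is the indicator that $Y$ meets both sets. Hence the value of $U$ satisfies
\[
U(X,X')\ge t\,\mathsf m(X,X')-3(t/t_0)^2\kappa(X,X').
\]
In particular, $\mathsf h\ge\e^{tw/2}-1$ for the pairs in \eqref{eq:good}. Since $\kappa(X,X')$ is bounded below by a positive constant when $X$ and $X'$ intersect, we also have, for all pairs,
\begin{equation}\label{eq:h}
\mathsf h(X,X')\ge-C\kappa(X,X'),\qquad\|\mathsf h(X,X')\|_0\le C\kappa(X,X')\,\e^{3\kappa(X,X')} .
\end{equation}

The integrand of $\kappa(X,X')$ is at most $(1+\dist(x,X))^{-k/2}(1+\dist(x,X'))^{-k/2}$, and $k/2>d$. By \eqref{eq:trivial},
\begin{equation}\label{eq:intkappa}
\int\kappa(X,X')\,\lambda_{r'}(\dd X')\le Cs(X)^dR^d\qquad(r'\in I).
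\end{equation}
For solvent objects $Y$, both $s(Y)$ and $\kappa(Y,X')$ are bounded. Thus $\int\|\mathsf h(Y,X')\|_0\,\lambda_{r'}(\dd X')\le CR^d$. Furthermore, $t_0\int\|\mathsf c(X,Y)\|_0\,\sigma(\dd Y)\le\|W(X)\|_k\le s(X)^d$, because a list with $n$ entries has length at least $n$. Lemma~\ref{lem:OZ} now yields, for $X=S_{r,g}$ and $r,r'\in I$,
\[
\int\|\mathsf c(X,X')-\mathsf h(X,X')\|_0\,\lambda_{r'}(\dd X')\le CR^{2d}.
\]
Together with \eqref{eq:h} and \eqref{eq:intkappa}, this shows that
\[
Q:=\int_{I\times I}\nu(\dd r)\nu(\dd r')\int\pi(\dd g)\int\mathsf c(S_{r,g},X')\,\lambda_{r'}(\dd X')\ \ge\ \nu(I)^2\bigl(\eta(\e^{tw/2}-1)-CR^{2d}\bigr).
\]
It also shows that $\|\mathsf c\|_0$ is integrable in these variables, so we may integrate term by term:
\[
Q=-\sum_{n\ge0}(n+2)\,t^n\,J_{n+2}(\1_I,\1_I,\1_{I_0},\dots,\1_{I_0}).
\]
By Lemma~\ref{lem:baire} and the choice of $t$, $|Q|\le C$.
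\end{proof}

\section{Application to concrete hard-core models}\label{sec:appl}

\subsection{Convex bodies in $\R^d$: sufficient conditions}

Shrinking a cap towards one of its points on the supporting hyperplane shows the following. For $\tau\ge1$, a cap of $X$ of depth $\tau$ has volume at most $\tau^dv(X)$. For $\tau\le1$, some cap of depth $\tau$ has volume at least $\tau^dv(X)$. The function $v(r)=v(rK)$ is non-decreasing, and
\begin{equation}\label{eq:v}
v(2r)\le2^dv(r),\qquad v(r)\ge cr^{(d-1)/2}\quad(r\ge1).
\end{equation}
The first inequality follows by scaling. For the second, take the cap at a point where an inscribed ball touches the boundary.

\begin{lemma}\label{lem:contact}
Let $\X$ consist of convex bodies $X$ that contain a ball of radius $(\diam X)/b$, for a fixed $b$.
\begin{enumerate}
\item[(a)] There is $C_1=C_1(d,k,b)$ such that $\omega(X)=C_1(1+v(X))$ is a contact bound. This remains true if one cube and its boundary are added to $\X$, with the trivial bound for these two sets.
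\item[(b)] If $\X$ consists of the bodies $x+rK$, $r>0$, for a simplex $K$, then a constant is a contact bound.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we may assume that $s(X)$ is large. The function $\kappa(X,\cdot)$ is subadditive under unions.

We first consider a single compact convex set $D$ disjoint from $X$. Let $N_\tau$ be the set of points within distance $\tau\ge1$ of both $X$ and $D$. Then
\[
\kappa(X,D)\le C\sum_{j\ge0}2^{-jk}|N_{2^j}| .
\]
Let $X$ contain the ball of radius $r_0=(\diam X)/b\ge1$ around $0$, and separate $X$ from $D$ by a supporting hyperplane of $X$. Then $N_\tau$ lies in a cap of $(1+\tau/r_0)X$ of depth at most $(b+1)\tau$. Hence $|N_\tau|\le C\tau^dv(X)$. Since $k>d$, we get $\kappa(X,D)\le Cv(X)$.

In case (b), the homothets of $K$ are the sets $\{y:l_i(y)\le\alpha_i,\ 0\le i\le d\}$ with $\sum_i\alpha_i>0$, where the $l_i$ are fixed linear forms with sum zero. If two homothets $X$ and $D$ with parameters $\alpha$ and $\alpha'$ are disjoint, then $\sum_i\min(\alpha_i,\alpha_i')<0$. The set $N_\tau$ lies in the homothet with parameters $\min(\alpha_i,\alpha'_i)+C\tau$. So $|N_\tau|\le C\tau^d$ and $\kappa(X,D)\le C$.

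Now let $X_1,\dots,X_m$ be pairwise disjoint bodies of size at least $s(X)/4$. Each one within distance $s(X)$ of $X$ contains a ball of radius $cs(X)$ within distance $Cs(X)$ of $X$. To see this, shrink it towards its point nearest to $X$. So there are at most $C$ such bodies. The union $D'$ of the others satisfies $\dist(x,X)+\dist(x,D')\ge\max\{s(X),\dist(x,X)\}$, whence $\kappa(X,D')\le Cs(X)^{d-k}\le C$. The obstacle $X_0$ adds one convex set. A cube and its boundary add at most $2d+1$ more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex} and of \eqref{eq:moment}$\Rightarrow$(V1)]
Take $k=d+1$. The left-hand side of \eqref{eq:H} is at most $Ct\int(1+r)^{4d+2}\e^{a\omega}\,\nu(\dd r)$. For simplices $\omega$ is constant, so the integral is finite. Under \eqref{eq:moment}, it is finite for small $a$ by Lemma~\ref{lem:contact}(a) and \eqref{eq:v}. Thus \eqref{eq:H} holds for small $t$. Integrating \eqref{eq:bound1} gives (V1).
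\end{proof}

\subsection{Convex bodies in $\R^d$: necessity}

\begin{proof}[Proof of (V3)$\Rightarrow$\eqref{eq:moment}]
Choose $I_0=[r_0,2r_0]$ with $\nu(I_0)>0$. Choose $\delta\in(0,1]$ such that $r_0K$ contains the ball of radius $7\delta$ around $0$. Let $R\ge1$ and $I=[R,2R]$. We construct pairs that satisfy \eqref{eq:good}, up to a common translation.

Let $A$ be a cap of $RK$ of depth $\delta$ with $|A|\ge\delta^dv(R)$. Let $u$ be its direction and $H=\max_{y\in RK}y\cdot u$. The function $y\mapsto|A\cap(y-A)|$ has integral $|A|^2$ and is supported in $2A$. So, as in~\cite{Stein}, there is $y_0\in A$ such that $A_0:=A\cap(2y_0-A)$ has volume at least $2^{-d}|A|$.

For $r\in I$, let $K_r$ be the dilation of $RK$ by the factor $r/R$ about a point of $RK$ with $y\cdot u=H$. It is a translate of $rK$, contains $A$, and lies in $\{y\cdot u\le H\}$. For $r'\in I$, the body $2y_0-K_{r'}$ is a translate of $r'g_0K$ and lies in $\{y\cdot u\ge H-2\delta\}$. Both bodies contain $A_0$.

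Now replace the orientations $\mathrm{id}$ and $g_0$ by any $g,g'\in\mathcal G$ within distance $c/R$ of them. For small $c$, this moves each body by at most $\delta$ in the Hausdorff distance. Then translate the second body by any vector $e$ with $|e-5\delta u|<\delta$. The resulting bodies $X,X'$ are disjoint, since they lie in $\{y\cdot u\le H+\delta\}$ and $\{y\cdot u>H+\delta\}$. Every point of $A_0$ is within distance $7\delta$ of both. So every solvent object with reference point in $A_0$ meets both, and
\[
\mathsf m(X,X')\ge w:=\nu(I_0)\,2^{-d}\delta^d\,v(R).
\]
By Lemma~\ref{lem:contact} and \eqref{eq:v}, $\kappa(X,X')\le Mw$ with $M$ independent of $R$. A covering argument shows that a ball of radius $c/R$ in $\mathcal G$ has Haar measure at least $cR^{-d^2}$. So the pairs just constructed have measure at least $\eta=cR^{-2d^2}$.

The shapes with $r\in I$ have size at most $CR$, and $v(R)\ge cR^{1/2}$. Proposition~\ref{prop:nec} therefore gives
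\[
\nu([R,2R])\le C\e^{-cv(R)}
\]
for large $R$. Sum over $R=2^j$ and use \eqref{eq:v} to obtain \eqref{eq:moment}.
\end{proof}

\subsection{Subset polymers in $\Z^d$}

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
Let $X,D\subset\Z^d$ be finite and disjoint, and let $x\in\R^d$. Join the points of $X$ and $D$ nearest to $x$ by a shortest lattice path. The path contains a site $y\in\partial X$, and $|x-y|\le2(\dist(x,X)+\dist(x,D))$. Therefore, for every $k>d$,
\begin{equation}\label{eq:kappalattice}
\kappa(X,D)\le\sum_{y\in\partial X}\int\bigl(1+\tfrac12|x-y|\bigr)^{-k}\,\dd x=C_2|\partial X| ,
\end{equation}
and $C_2|\partial X|$ is a contact bound.

If $Y$ is connected, its projection onto each coordinate axis is an interval. Since $d\ge2$, the slice of $Y$ over each point of this interval contains a site of $\partial Y$. So $\diam Y\le\sqrt d\,|\partial Y|$. With $k=d+1$ and $a':=\min\{1,a/(2C_2)\}$, we get $s(Y)^{d+2k}\e^{a'C_2|\partial Y|}\le C(a,d)\,\e^{a|\partial Y|}$. A unit ball contains at most $3^d$ sites. Thus \eqref{eq:H} holds with $a'$ in place of $a$ when $\eps$ is small.
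\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The perimeter is of order $r^{d-1}$ for cubes and equals $r$ for rods. So the moment conditions imply (V1), by Theorem~\ref{thm:perimeter} with a smaller value of $a$.

Conversely, assume (V3). Take $I_0=\{r_0\}$ with $\nu(r_0)>0$, and $I=\{r\}$. For cubes, let $X=S_r$ and $X'=X+re_1$. For each site $y\in X$ with $y+e_1\in X'$, the solvent cube $y+S_{r_0}$ meets both, because $r_0\ge2$. Hence $\mathsf m(X,X')\ge\nu(r_0)\,r^{d-1}$.

For rods, let $X=S_{r,g}$ and $X'=X+e_{g'}$ with $g'\ne g$. For each $y\in X$, the solvent rod $y+S_{r_0,g'}$ meets both. Hence $\mathsf m(X,X')\ge\nu(r_0)\,r/d$.

In both cases, \eqref{eq:kappalattice} shows that Proposition~\ref{prop:nec} applies with $w=c|\partial X|$, $\eta=1/d$ and a fixed $M$. It gives $\nu(r)\le C\e^{-c|\partial X|}$ for large $r$.
\end{proof}

\subsection{Pressure. Condensation of droplets}

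The next proposition completes the proof of Theorem~\ref{thm:convex}. We take $k=d+1$.

\begin{prop}\label{prop:pressure}
Let $\rho$ be a homogeneous mixture of the bodies $rgK$ that satisfies \eqref{eq:H} with the contact bound of Lemma~\ref{lem:contact}(a). Let $z=\e^{-W}\rho$, let $p$ be the sum of \eqref{eq:p}, and let $\phi=t\int|rK|\,\nu(\dd r)$ be the packing fraction. There is $C=C(d,K)$ such that, for all $X\in\X$ and all cubes $\Lambda$,
\begin{equation}\label{eq:surface}
\bigl|W(X)+p|X|\bigr|\le Cs(X)^{d-1},\qquad\bigl|\log Z_\Lambda(z)-p|\Lambda|\bigr|\le Cs(\Lambda)^{d-1}.
\end{equation}
Moreover, for every $\mu\in\R$, the activity $\e^{\mu|X|}z(\dd X)$ satisfies
\begin{equation}\label{eq:tangent}
\liminf_{|\Lambda|\to\infty}|\Lambda|^{-1}\log Z_\Lambda\bigl(\e^{\mu|\cdot|}z\bigr)\ge p+\mu\phi .
\end{equation}
\end{prop}

\begin{proof}
Add $\Lambda$ and $\partial\Lambda$ to $\X$, with density zero. Here $\partial$ denotes the topological boundary.

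By translation invariance, the signed measure $\sum_n\frac1{n!}(\log Z(\X))[\gamma]\,\rho^n(\dd\gamma)$ is the product of Lebesgue measure for the reference point of $Y_1$ and a measure $m$ for the remaining data. By Lemma~\ref{lem:mayer}(c), \eqref{eq:bound1} and \eqref{eq:H}, $m$ has total mass $p$ and $\int(1+\ell)^k\,\dd|m|\le C$.

For a convex body $X$, let $\Pi_X$ be the contribution to $\log Z(\X)$ of the lists contained in the interior of $X$. The points of $X$ within distance $\ell$ of $\partial X$ have volume at most $C\ell\,s(X)^{d-1}$. Hence
\[
\bigl|\Pi_X-p|X|\bigr|\le Cs(X)^{d-1}.
\]
A connected list that meets $X$ but not $\partial X$ lies in the interior of $X$, and for such lists $W(X)[\gamma]=-(\log Z(\X))[\gamma]$. By \eqref{eq:bound2}, the other lists contribute at most $\kappa(\partial X,\partial X)\le Cs(X)^{d-1}$ to $W(X)$. This proves the first inequality in \eqref{eq:surface}, including the case $X=\Lambda$. Likewise, $|W(\partial\Lambda)|\le Cs(\Lambda)^{d-1}$.

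Let $\X_\Lambda$ be the set of objects in the interior of $\Lambda$. We have $Z(\X\setminus\Gamma(\partial\Lambda))=Z(\X_\Lambda)\,Z(\X\setminus\Gamma(\Lambda))$, that is,
\[
Z(\X_\Lambda)=\e^{W(\partial\Lambda)-W(\Lambda)}
\]
as series. The left-hand side arises from the partition function by the substitution $z=\e^{-W}\rho$. Since $\rho(\X_\Lambda)<\infty$ and $\|W(Y)\|_0$ is bounded on $\X_\Lambda$, this substitution converges absolutely and has the value $Z_\Lambda(z)$. The second inequality in \eqref{eq:surface} follows.

Now let $\rho_\Lambda$ be the restriction of $\rho$ to $\X_\Lambda$, let $W_\Lambda$ be its virial expansion, and put $z_\Lambda=\e^{-W_\Lambda}\rho_\Lambda$. Evaluating Lemma~\ref{lem:mayer}(b),(c) at $\rho_\Lambda$ shows that the Gibbs measure with activity $z_\Lambda$ has density $\rho_\Lambda$ and that $\log Z_\Lambda(z_\Lambda)=\Pi_\Lambda$. Jensen's inequality for this measure gives
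\[
\log Z_\Lambda\bigl(\e^{\mu|\cdot|}z\bigr)\ge\Pi_\Lambda+\int\bigl(\mu|X|+W_\Lambda(X)-W(X)\bigr)\,\rho_\Lambda(\dd X).
\]
Only lists with $\ell(\gamma)\ge\dist(X,\partial\Lambda)$ contribute to $W_\Lambda(X)-W(X)$. By \eqref{eq:bound1}, this difference is at most $s(X)^d(1+\dist(X,\partial\Lambda))^{-k}$ in absolute value. Divide by $|\Lambda|$ and use dominated convergence to get \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:droplet}]
Let $X_j$ be a ball of volume $j$. Consider the set $\mathcal P$ of sequences $(\rho_j)$ with $0\le\rho_j\le\e^{-\beta E_j/2}$, viewed as homogeneous densities. It is convex, and compact in the product topology. Since $\omega(X_j)\le Cj^{(d-1)/d}\le CE_j$, all its elements satisfy \eqref{eq:H} with $a=1$ when $\beta$ is large. By dominated convergence, $p$ and $W(X_j)$ are continuous functions on $\mathcal P$. Define
\[
\Phi(\rho)_j:=\exp\bigl(-\beta E_j+W(X_j)+pj\bigr).
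\]
By \eqref{eq:surface}, $|W(X_j)+pj|\le Cj^{(d-1)/d}$ with $C$ independent of $\beta$. So $\Phi$ maps $\mathcal P$ into itself for large $\beta$. By the Schauder--Tychonoff theorem, it has a fixed point $\rho$. The fixed point satisfies $\rho_j=\e^{-o(j)}$.

Let $\mu_c$ be the value of $p$ at this fixed point. Then $\rho_j\e^{-W(X_j)}=z_j(\mu_c)$. Proposition~\ref{prop:pressure} gives $P(\mu_c)=\mu_c\ge0$ and $P(\mu)\ge\mu_c+(\mu-\mu_c)\phi$ for all $\mu$. Hence
\[
P'(\mu_c-)\le\phi=\sum_jj\rho_j\le\sum_jj\,\e^{-\beta E_j/2},
\]
which is less than $1$ for large $\beta$.

Finally, let $\mu\ge\mu_c$. The balls cover a volume of at most $|\Lambda|$, so $P(\mu)\le P(\mu_c)+\mu-\mu_c=\mu$. For the reverse inequality, let $\delta>0$. By Vitali's covering theorem, the open unit cube contains finitely many disjoint closed balls of total volume at least $1-\delta$. Dilate this packing to $\Lambda$. Reduce each radius by an amount in $[1,2]$ so that the volume becomes an integer, and let each centre vary in a unit ball. Since $E_j=o(j)$, these configurations give $\log Z_\Lambda(z(\mu))\ge\mu(1-\delta)|\Lambda|-o(|\Lambda|)$. Thus $P(\mu)=\mu$.
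\end{proof}

\end{document}
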